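# A short proof of the Fefferman–Graham and Graham–Lee theorems for Lovelock metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin proved that conformally compact Lovelock metrics have Fefferman–Graham expansions, and that conformal classes near the round sphere bound Lovelock metrics on the ball. We give short, self-contained proofs of both theorems. The expansion comes from a single tensor equation whose model operator does not depend on the coupling constants. The filling comes from the implicit function theorem and an explicit barrier. We do not compute contractions of powers of the curvature, and we do not assume the Einstein case of either theorem.

## 1. Introduction

Let $n\ge3$. In dimension $n+1$ the Lovelock tensors

$$
E^{(2q)}(g)^a_b=-\frac{(2q-1)!}{4^q}\,\delta^{a\,a_1\cdots a_{2q}}_{b\,b_1\cdots b_{2q}}\,R_{a_1a_2}^{b_1b_2}\cdots R_{a_{2q-1}a_{2q}}^{b_{2q-1}b_{2q}},\qquad 1\le q\le n/2,
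$$

are symmetric and divergence-free [Lo]. The first is the Einstein tensor. Fix real constants $\alpha_q,\lambda$ and put

$$
F(g)=\sum_q\alpha_qE^{(2q)}(g)-\lambda g .
$$

If $g$ has constant curvature $-\kappa$, then $F(g)=p(\kappa)g$ for a polynomial $p$. Set

$$
a(\kappa)=\frac{2p'(\kappa)}{n(n-1)} .
$$

We call $\kappa>0$ *admissible* if it is a simple root of $p$.

A smooth metric $g$ on the interior of a compact manifold with boundary $X$ is *conformally compact* if, for a boundary defining function $\rho$, the metric $\rho^2g$ extends to the boundary as a metric of class at least $C^3$. It is *smoothly compact* if the extension is smooth. It is *even* if, moreover, the Taylor series of $\rho^2g$ in some collar is invariant under $\rho\mapsto-\rho$. The *normal form* for a metric $h_0$ in the conformal infinity is

$$
g=x^{-2}\bigl(\kappa^{-1}dx^2+h(x)\bigr),\qquad h(0)=h_0. \tag{1}
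$$

Write $D=x\partial_x$, and let $y$ denote coordinates on $X$. The notation $u=O(x^s)$ means that the coordinate components of $u$, and each of their iterated derivatives by $D$ and $\partial_y$, are bounded by a multiple of $x^s$. We call $h$ *regular* if $h-h_0=O(x^\varepsilon)$ for some $\varepsilon>0$. This includes all smooth and all polyhomogeneous $h$.

A tensor is *natural in $h_0$* if it is given by a universal polynomial in $h_0$, its derivatives and $h_0^{-1}$. Naturality in $h_0$ and further tensors is defined likewise. Unmarked traces and divergences of 2-tensors on $X$ refer to $h_0$.

**Theorem A.** Let $X$ be a closed $n$-manifold with a conformal class $\mathfrak c$.

**(a)** Let $\kappa$ be a locally constant function on $X$ with admissible values. Put $N=n-2$ for even $n$ and $N=\infty$ for odd $n$. There is an even metric $g$ on $X\times(0,1]$ with conformal infinity $\mathfrak c$ at $x=0$, with sectional curvatures tending to $-\kappa$, and with $F(g)=O(x^N)$. For every $h_0\in\mathfrak c$ it has a normal form, and $\partial_x^ih(0)$ is natural in $h_0$ for $i\le N+1$.

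Any smoothly compact metric with the same $\mathfrak c$ and $\kappa$ that satisfies $F=O(x^N)$, and is even if $n$ is odd, agrees with $g$ modulo $O(x^N)$ after a diffeomorphism fixing $X$.

**(b)** Suppose $p\not\equiv0$. Let $g$ be conformally compact with conformal infinity $\mathfrak c$ and $F(g)=0$. Its sectional curvatures tend to $-\kappa$, where $\kappa$ is locally constant and $p(\kappa)=0$, and it has a normal form for every $h_0\in\mathfrak c$. The following hold on each component of $X$ where $a(\kappa)\ne0$ and $h$ is regular.

1. There is an asymptotic expansion in the functions $x^k(\log x)^l$,
$$
h\sim h_0+h_2x^2+(\text{even powers})+h_{n,1}x^n\log x+h_nx^n+\cdots. \tag{2}
$$
The $h_k$ with $k<n$, and $h_{n,1}$, are natural in $h_0$. For odd $n$ there are no logarithms. All coefficients are natural in $(h_0,h_n)$.
2. The trace of $h_n$ is natural in $h_0$ and vanishes for odd $n$. The equation at order $x^n$ leaves the trace-free part of $h_n$ free.
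3. The divergence of $h_n$ is natural in $h_0$ and vanishes for odd $n$.
4. Conversely, every symmetric tensor with this trace and divergence is the coefficient $h_n$ of exactly one formal solution. In particular $h_n$ is not formally determined by $h_0$.

**(c)** Let $J(g)$ be a scalar polynomial invariant of the curvature such that $F(g)+J(g)g$ does not vanish on all space forms. For conformally compact solutions of $F(g)+J(g)g=0$, the limiting curvature $-\kappa$ is locally constant. Statements 1 and 2 hold wherever $a(\kappa)\ne0$ and $h$ is regular.

**Theorem B.** Suppose an admissible $\kappa$ exists, and let $0<\theta<1$. For every smooth metric $\hat g$ on $S^n$ sufficiently $C^{2,\theta}$-close to the round metric, there is a smooth metric $g$ on the open ball with $F(g)=0$ such that $\rho^2g$ extends continuously to the closed ball and induces $[\hat g]$ on $S^n$.

### Previous results

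In the Einstein case, Theorem A is due to Fefferman and Graham [FG] and Theorem B to Graham and Lee [GL]. The Lovelock case is due to Albin [A]. Parts (a) and (b) are his Theorem 1, part (c) contains his Theorem 2, and Theorem B is his Theorem 3. Three comments explain the correspondence.

- Our $a(\kappa)$ is his $\mathbf A_1(\alpha,\kappa)$. He chooses $\lambda$ so that hyperbolic space is a solution, and the admissible numbers then form his set $\mathrm{LimSec}$. We follow §2 of [A] here, since the introduction of the arXiv version omits a factor $1-\frac{n+1}{2q}$.
- Regularity of $h$ is our precise form of his "sufficient boundary regularity". It does not presuppose an expansion.
- His statement of (b) lists admissibility of the limiting $\kappa$ as a conclusion, while his proof assumes it. It is automatic when the positive roots of $p$ are simple. Otherwise it must be assumed, as the example in §2 shows.

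Albin's proof of the expansion uses the calculus of double forms to expand the contractions of each power of the curvature. It then combines two trace equations whose coefficients depend on the couplings. His existence proof linearizes each Lovelock tensor and invokes the approximate solutions and isomorphism theorem of [GL]. Yu [Y] later proved polyhomogeneity by elliptic methods and studied the obstruction tensor, using the same calculus. I know of no other proof of Albin's theorems.

### What is new

The contribution is the proof.

- We derive the whole expansion from the single equation $F_{ij}-F_{00}h_{ij}=0$. For all couplings its model operator is $D(n-D)$ on trace-free tensors and $(n-1)D^2$ on traces. So the only exceptional order is $n$. The equation ignores multiples of $g$, so (c) needs no separate calculation.
- The remaining equations reduce to the vanishing of one coefficient. This also gives the converse (b)(4), which is not stated in [A].
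- For Theorem B, a warped product is already a sufficient approximate solution, and one barrier inverts the linearization.

Several ideas are borrowed. That Lovelock's equations linearize to a multiple of Einstein's at a space form is well known; see [CES, §2.3] and [A]. Solving part of the equations and recovering the rest from the Bianchi identity follows [FG, GH, R]. The Bianchi gauge is Biquard's [Bi], and weighted maximum principles are used in [GL]. We use no result of [A] or [Y].

## 2. Preliminaries

For a symmetric tensor $k$ write $(k\wedge k)_{abcd}=k_{ac}k_{bd}-k_{ad}k_{bc}$. Constant curvature $-\kappa$ means $\mathrm{Rm}=-\kappa\,g\wedge g$. For a constant $\kappa$ put

$$
W=\mathrm{Rm}+\kappa\,g\wedge g,\qquad Z=\mathrm{Ric}+n\kappa g .
$$

Thus $Z$ is the Ricci contraction of $W$.

**Lemma 1.** For every metric $g$,

$$
F(g)=p(\kappa)g+a(\kappa)\bigl(Z-\tfrac12(\operatorname{tr}_gZ)g\bigr)+Q(W), \tag{3}
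$$

where $Q(W)$ is a linear combination of contractions, each with at least two factors $W$.

*Proof.* Substitute $\mathrm{Rm}=W-\kappa\,g\wedge g$ in $F$. The constant term is $p(\kappa)g$. By the curvature symmetries, the linear term is $aZ+b(\operatorname{tr}_gZ)g$ for some constants $a,b$.

Let $g_t$ be a family of metrics with $W=0$ at $t=0$. The contracted Bianchi identity gives

$$
0=\operatorname{div}_{g_t}F(g_t)=(a/2+b)\,d\operatorname{scal}(g_t)+O(t^2).
$$

A suitable conformal variation changes $d\operatorname{scal}$ to first order, so $b=-a/2$. Finally, a metric of constant curvature $-\kappa-t$ has $Z=-ntg$. Comparing the terms linear in $t$ gives $p'(\kappa)=a\,n(n-1)/2$. ∎

**The normal form.** We recall the standard construction [GL, §5; G, §2]. Put $\bar g=\rho^2g$. The conformal change formula shows that $\mathrm{Rm}+|d\rho|^2_{\bar g}\,g\wedge g$ tends to zero in $g$-norm. So the sectional curvatures tend to $-\kappa$, where $\kappa=|d\rho|^2_{\bar g}\big|_X$.

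Suppose $\kappa$ is locally constant. For $x=e^u\rho$, the condition $|dx/x|_g^2=\kappa$ reads

$$
2\langle d\rho,du\rangle_{\bar g}+\rho|du|^2_{\bar g}=(\kappa-|d\rho|^2_{\bar g})/\rho .
$$

This first-order equation is noncharacteristic. It has a unique solution near $X$ with the boundary values dictated by $h_0$. The gradient lines of $x$ for $x^2g$ then give a collar in which (1) holds. If $\bar g$ is smooth, so is $h$.

If $g$ is even, extend $\bar g$ smoothly to $\rho<0$ by reflection. The equation is invariant under the reflection. By uniqueness $u$ is even and $x$ is odd, so $h(-x)=h(x)$. Thus *every normal form of an even metric is even.*

**Example: multiple roots must be excluded.** Let $n\ge6$ and choose the constants so that $p(\kappa)=(\kappa-1)(\kappa-2)^2$. Then $1$ is admissible. On $H^n\times S^1$ take $g=g_H+V^2dz^2$, where $g_H$ has curvature $-2$ and $V$ is any positive function on $H^n$.

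With $\kappa=2$, the component $W_{ab}^{cd}$ vanishes unless $z\in\{a,b\}$. Antisymmetry of the Kronecker symbol gives $Q(W)=0$, so $F(g)=0$ by (3). Taking $V=(1+x)/x$ near infinity gives a smoothly compact solution with $h_1\neq0$. Solutions with an arbitrary function of this kind are known in physics [MWR].

## 3. Proof of Theorem A

We work on one component of $X$. Replacing $g$ by $\kappa g$ and $\alpha_q$ by $\kappa^q\alpha_q$ reduces to $\kappa=1$. In Steps 1–4 we take $g=x^{-2}(dx^2+h)$ and assume $a=a(1)\ne0$.

### Step 1. One equation for $h$

Take components in the frame $e_0=\nu=x\partial_x$, $e_i=x\partial_{y^i}$, in which $g=1\oplus h$. Let $A$ be the endomorphism $\frac12h^{-1}Dh$. The level sets of $x$ have shape operator $A-I$ with respect to $\nu$. The Riccati, Codazzi and Gauss equations give, with indices lowered by $h$,

$$
\begin{aligned}
W_{i0k0}&=(2A-DA-A^2)_{ik},\\
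W_{ijk0}&=x(\nabla^h_iA_{jk}-\nabla^h_jA_{ik}),\\
W_{ijkl}&=\bigl(x^2\mathrm{Rm}(h)+h\wedge h-(h-A)\wedge(h-A)\bigr)_{ijkl}.
\end{aligned}\tag{4}
$$

Contracting,

$$
\begin{aligned}
Z_{ij}&=\bigl((n-D)A+(\operatorname{tr}A)(I-A)\bigr)_{ij}+x^2\mathrm{Ric}(h)_{ij},\\
Z_{00}&=(2-D)\operatorname{tr}A-\operatorname{tr}(A^2),\\
Z_{0j}&=x(\operatorname{div}_hA-d\operatorname{tr}A)_j .
\end{aligned}\tag{5}
$$

Split $F=F(g)$ into

$$
T_{ij}=F_{ij}-F_{00}h_{ij},\qquad \omega_j=x^{-1}F_{0j},\qquad f=F_{00}.
$$

Write $v=h-h_0$. Call $x^2$ and the quantities $D^k\partial_y^\mu v_{ij}$ (for $k,|\mu|\ge0$) *small factors*. Consider polynomials in the small factors whose coefficients are universal polynomials in $h^{-1}$, $h_0^{-1}$, $h_0$ and the derivatives of $h_0$. Such a polynomial is a *remainder* if each term contains $x^2$ or at least two small factors. For example, $A-\frac12h_0^{-1}Dv$ is a remainder, because $h^{-1}=h_0^{-1}-h_0^{-1}vh^{-1}$.

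By (4), every term of $W_{i0k0}$, $W_{ijkl}$ and $x^{-1}W_{ijk0}$ contains a small factor. Counting the indices equal to $0$ shows that factors of type $W_{ijk0}$ occur an even number of times in each term of $Q_{ij}$ and $Q_{00}$, and an odd number of times in each term of $Q_{0j}$. Hence $Q_{ij}$, $Q_{00}$ and $x^{-1}Q_{0j}$ are remainders.

Multiples of $g$ contribute nothing to $T$ or $\omega$. So (3) and (5) give

$$
\tfrac2aT=Lv+\mathcal R_1(v),\qquad
\tfrac2a\omega=D(\operatorname{div}v-d\operatorname{tr}v)+\mathcal R_2(v), \tag{6}
$$

where $\mathcal R_1,\mathcal R_2$ are remainders and $Lv=D(n-D)v+D(D-1)(\operatorname{tr}v)h_0$. That is,

$$
L=\begin{cases}D(n-D)&\text{on trace-free tensors},\\ (n-1)D^2&\text{on multiples of }h_0.\end{cases} \tag{7}
$$

### Step 2. Solving $T=0$ formally

Put $\ell=\log x$. Consider formal series $v=\sum_{k\ge1}x^kv_k(\ell)$, where each $v_k$ is a polynomial in $\ell$ whose coefficients are smooth symmetric tensors on $X$. On the $k$-th term $D$ acts as $k+\partial_\ell$.

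By the definition of a remainder, its $x^k$ coefficient $[\mathcal R]_k$ has three properties:

- it is natural in $h_0,v_1,\dots,v_{k-1}$;
- it is independent of $\ell$ if these are;
- it vanishes for odd $k$ if $v_j=0$ for all odd $j<k$.

The equation $T=0$ is the recursion

$$
L_kv_k=-[\mathcal R_1]_k, \tag{8}
$$

where $L_k$ is (7) with $D$ replaced by $k+\partial_\ell$.

On polynomials of bounded degree $\partial_\ell$ is nilpotent. So $L_k$ is invertible and preserves degree, except on trace-free tensors when $k=n$. There it equals $-(n+\partial_\ell)\partial_\ell$, which maps the space of all polynomials onto itself and has the constants as kernel. Therefore:

> For each trace-free $\tau$ there is exactly one formal solution of $T=0$ for which $v_n(0)$ has trace-free part $\tau$. Its coefficients are natural in $(h_0,\tau)$.

By induction, the $v_k$ with $k<n$ are independent of $\ell$, natural in $h_0$, and zero for odd $k$. Hence $\Phi=[\mathcal R_1]_n$ is independent of $\ell$, natural in $h_0$, and zero for odd $n$. At $k=n$, equation (8) gives $v_n=h_{n,1}\ell+h_n$ with

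$$
h_{n,1}=\frac1n\Bigl(\Phi-\frac{\operatorname{tr}\Phi}{n}h_0\Bigr),\qquad
\operatorname{tr}h_n=-\frac{\operatorname{tr}\Phi}{(n-1)n^2}. \tag{9}
$$

So the series has the form (2). For odd $n$ both expressions in (9) vanish. Continuing the induction shows that no logarithm then appears, and that the series is even if $\tau=0$.

### Step 3. The other equations

Assume $p(1)=0$ and take a formal solution of $T=0$. Then $f$ and $\omega=\omega_jdy^j$ contain only positive powers of $x$, and

$$
F=fg+\omega\otimes\nu^\flat+\nu^\flat\otimes\omega,\qquad \nu^\flat=dx/x .
$$

Since $\nabla\nu^\flat$ is symmetric, $\nabla_\nu\omega+\nabla_{\omega^\sharp}\nu^\flat=\mathcal L_\nu\omega=D\omega$. Also $\operatorname{div}_g\nu=\operatorname{tr}A-n$ and $\operatorname{div}_g\omega=x^2\operatorname{div}_h\omega$. The normal and tangential parts of the identity $\operatorname{div}_gF=0$ are therefore

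$$
Df+x^2\operatorname{div}_h\omega=0,\qquad (D-n+\operatorname{tr}A)\,\omega+d_Xf=0. \tag{10}
$$

If $\omega=0$, the first equation gives $f=0$. Otherwise let $x^k\omega_k(\ell)$ be the first nonzero term of $\omega$. The first equation shows that $f$ has no terms of order below $k+2$. The second then gives $(k-n+\partial_\ell)\omega_k=0$. So $k=n$ and $\omega_n$ is independent of $\ell$.

It follows that the frame components of $F$ have no terms of order $\le n$, and that $F=0$ if and only if $\omega_n(0)=0$. By (6), this last condition is

$$
\operatorname{div}h_n=d\operatorname{tr}h_n-\tfrac1n\bigl(\operatorname{div}h_{n,1}+[\mathcal R_2]_n\bigr). \tag{11}
$$

By Step 2, the right side is natural in $h_0$ and vanishes for odd $n$.

### Step 4. Regular solutions have expansions

Let $h$ be regular with $T=0$. We may take $\varepsilon\in(0,1)$ irrational. A *finite sum* will mean a series as in Step 2 with finitely many terms. We show by induction on $s=\varepsilon,2\varepsilon,\dots$ that $v=v'+O(x^s)$ for a finite sum $v'$. For $s=\varepsilon$ take $v'=0$.

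Assume the claim for $s$ and put $s'=s+\varepsilon$. All small factors of $v$ and $v'$ are $O(x^\varepsilon)$, so

$$
\mathcal R_1(v)-\mathcal R_1(v')=O(x^{s'}).
$$

Expanding $(h_0+v')^{-1}$ in a geometric series, we see from (6) that $Lv$ is a finite sum plus $O(x^{s'})$. Each $L_k$ is onto. So after subtracting a finite sum from $v$ we obtain $w=O(x^\varepsilon)$ with $Lw=O(x^{s'})$.

For $m\in\{0,n\}$,

$$
(D-m)u=O(x^{s'})\quad\Longrightarrow\quad u=c(y)x^m+O(x^{s'}),\quad c\text{ smooth}.
$$

To see this, integrate $\partial_x(x^{-m}u)$ from $0$ if $s'>m$, and from a fixed $x_0>0$ if $s'<m$. When $m=0$ and $u\to0$, we have $c=0$. Apply this to the two factors in each line of (7), removing a factor $D$ first. We get $w=c(y)x^n+O(x^{s'})$, which completes the induction.

Thus $v$ has an asymptotic expansion that can be differentiated term by term.

### Step 5. Conclusion

**Part (b).** By §2, the equation $F(g)=0$ forces the continuous function $\kappa$ to take values in the finite set of roots of $p$. So $\kappa$ is locally constant and the normal form exists.

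Where $a(\kappa)\neq0$ and $h$ is regular, Step 4 gives an expansion, which solves $F=0$ formally. Step 2 gives statement 1 and the trace in statement 2. By (3)–(5), adding $x^n\tau$ to $h$, with $\tau$ trace-free, changes the frame components of $Z$ and $F$ by $o(x^n)$. This is the rest of statement 2. Steps 2 and 3 give statements 3 and 4.

**Part (c).** Again $\kappa$ takes values among the roots of a nonzero polynomial, so it is locally constant. The equation $F+Jg=0$ implies $T=0$, and Steps 1, 2 and 4 use only this and $a\ne0$. The part of $J$ linear in $W$ is a multiple of $\operatorname{tr}_gZ$. So adding $x^n\tau$ also changes $J$ by $o(x^n)$.

**Part (a).** Choose $h_0\in\mathfrak c$ and take the series of Step 2 with $\tau=0$.

For odd $n$ the series is even and satisfies (11). Borel's lemma gives a smooth even $h$ with this Taylor series, and then $F(g)=O(x^\infty)$.

For even $n$ take $h=\sum_{k<n}h_kx^k$. The frame components of $F(g)$ are smooth. Truncating the series does not affect their terms of order below $n$, which vanish by Step 3. So the frame components are $O(x^n)$ and the coordinate components are $O(x^{n-2})$.

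In both cases, cut off $h-h_0$ away from $x=0$ to obtain a metric on $X\times(0,1]$.

Now take this metric, or any competitor allowed in (a), and put it in normal form for an arbitrary $h_0\in\mathfrak c$. Then $T=O(x^{N+2})$, so the Taylor coefficients of $h$ satisfy (8) for $k\le N+1$. For odd $n$ the normal form is even by §2, so $\tau=0$. These coefficients are therefore the natural tensors of Step 2. Identifying the normal-form collars of two such metrics gives uniqueness modulo $O(x^N)$. ∎

As a check, $[\mathcal R_1]_2=2\,\mathrm{Ric}(h_0)$. Then (8) shows that $h_2$ is minus the Schouten tensor of $h_0$ when $\kappa=1$, in agreement with [A].

## 4. Proof of Theorem B

Rescale so that $\kappa=1$. Let $\sigma$ be the round metric and $g_0=dr^2+\sinh^2r\,\sigma$ the hyperbolic metric. Write $\Delta=\nabla^*\nabla$, write $\delta^*$ for the symmetrized covariant derivative, and put

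$$
B_gu=-\operatorname{div}_gu+\tfrac12d\operatorname{tr}_gu .
$$

Reversing the trace in (3), define

$$
\tilde F(g)=a^{-1}\Bigl(F-\frac{\operatorname{tr}_gF}{n-1}\,g\Bigr)=\mathrm{Ric}(g)+ng+\tilde Q(W).
$$

Here $\tilde Q$ is again at least quadratic in $W$. Since $F=a\bigl(\tilde F-\frac12(\operatorname{tr}_g\tilde F)g\bigr)$, it suffices to solve $\tilde F=0$. The same identity shows that $B_g\tilde F(g)=0$ for every smooth $g$.

Let $C^{k,\theta}$ be the space of tensor fields whose $C^{k,\theta}$ norms on the unit balls of $g_0$ are uniformly bounded. Put $\phi_s=(\cosh r)^{-s}$, and give $Y^k=\phi_{3/2}\,C^{k,\theta}$ the norm $\|u/\phi_{3/2}\|_{C^{k,\theta}}$.

**Lemma 2.** On symmetric 2-tensors over hyperbolic space, the operator $Pu=\Delta u-2u+2(\operatorname{tr}_{g_0}u)g_0$ is an isomorphism $Y^2\to Y^0$.

*Proof.* On radial functions $\Delta=-\partial_r^2-n\coth r\,\partial_r$. Hence

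$$
\Delta\phi_s=s(n-s)\phi_s+s(s+1)\phi_{s+2}\ge s(n-s)\phi_s\qquad(s>0).
$$

Where $u\ne0$, Kato's inequality gives $\Delta|u|\le\langle\Delta u,u\rangle/|u|\le|Pu|+2|u|$.

Suppose $|u|/\phi_s$ has a positive interior maximum $m$. Then $|u|-m\phi_s$ has a maximum at the same point, so $\Delta|u|\ge m\Delta\phi_s\ge s(n-s)|u|$ there. At that point, therefore,

$$
\bigl(s(n-s)-2\bigr)\,m\le|Pu|/\phi_s . \tag{12}
$$

Since $n\ge3$, the constant on the left is positive for $s=5/4$ and at least $1/4$ for $s=3/2$.

If $u\in Y^2$ and $Pu=0$, then $|u|/\phi_{5/4}$ tends to zero at infinity. So (12) gives $u=0$.

Given $w\in Y^0$, solve $Pu_j=w$ on $\{r\le j\}$ with zero boundary values. This is possible by the Fredholm alternative, because (12) gives uniqueness. By (12) again, $|u_j|\le4\|w\|_{Y^0}\,\phi_{3/2}$. Interior Schauder estimates on unit balls and the Arzelà–Ascoli theorem give a subsequential limit $u\in Y^2$ with $Pu=w$. ∎

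**The gauged equation.** Fix a cutoff $\chi(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For $\hat g$ near $\sigma$ and small $u\in Y^2$, put

$$
\gamma=g_0+\chi(r)\sinh^2r\,(\hat g-\sigma),\qquad g=\gamma+u,\qquad
\Psi(\hat g,u)=\tilde F(g)+\delta_g^*B_{g_0}u .
$$

We check that $\Psi$ is a smooth map from a neighborhood of $(\sigma,0)$ in $C^{2,\theta}(S^n)\times Y^2$ to $Y^0$. On $\{r\ge1\}$, multiplication by $\sinh^jr$ maps covariant $j$-tensors in $C^{k,\theta}(S^n)$ boundedly into $C^{k,\theta}$. So $\hat g\mapsto\gamma\in C^{2,\theta}$ is affine and continuous. For $r\ge2$ we have $\gamma=dr^2+\sinh^2r\,\hat g$, and the warped product formulas give

$$
W(\gamma)=\sinh^2r\,\bigl(\mathrm{Rm}(\hat g)-\hat g\wedge\hat g\bigr).
$$

Thus $W(\gamma)$ lies in $\phi_2C^{0,\theta}\subset Y^0$ and depends smoothly on $\hat g$.

The tensors $W(\gamma+u)-W(\gamma)$ and $\delta_g^*B_{g_0}u$ are polynomials in $\gamma^{-1}$, $g^{-1}$ and the derivatives of $\gamma$ and $u$ of order at most two. Each term contains $u$ or one of its derivatives. Since $C^{0,\theta}$ is a Banach algebra and $Y^0$ is a module over it, $\Psi$ is smooth.

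We have $\Psi(\sigma,0)=0$. The term $\tilde Q$ does not contribute to the linearization, because $W(g_0)=0$. The linearized Ricci tensor is $\frac12\Delta_Lu-\delta^*Bu$ [Be, Theorem 1.174], where $\Delta_L$ is the Lichnerowicz Laplacian. At curvature $-1$ we have $\Delta_L+2n=P$. Hence

$$
\partial_u\Psi(\sigma,0)=\tfrac12P .
$$

By Lemma 2 and the implicit function theorem, for $\hat g$ near $\sigma$ there is $u\in Y^2$ with $\Psi(\hat g,u)=0$, and $u\to0$ as $\hat g\to\sigma$.

In particular $g$ is uniformly $C^2$-close to $g_0$. So $\mathrm{Ric}(g)<0$, and the second-order system $\Psi=0$ is elliptic at $u$, its symbol being close to $\frac12|\xi|^2I$. When $\hat g$ is smooth, difference quotients and interior Schauder estimates show that $u$ is smooth.

**Removing the gauge.** Let $\eta=B_{g_0}u$. Applying $B_g$ to $\Psi=0$ and using the Ricci identity gives

$$
0=2B_g\delta_g^*\eta=\Delta_g\eta-\mathrm{Ric}(g)\eta .
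$$

The function $|\eta|_g^2$ tends to zero at infinity. At a positive maximum we would have

$$
0\le\tfrac12\Delta_g|\eta|_g^2=\mathrm{Ric}(\eta,\eta)-|\nabla\eta|_g^2<0 .
$$

So $\eta=0$. Hence $\tilde F(g)=0$ and $F(g)=0$.

Finally, use the ball model with coordinate $\zeta$ and $\rho=(1-|\zeta|^2)/2$. Near the boundary, $\rho^2\gamma=(d|\zeta|)^2+|\zeta|^2\hat g$. The Euclidean norm of $\rho^2u$ equals $|u|_{g_0}$, which tends to zero. So $\rho^2g$ extends continuously and induces $\hat g$ on $S^n$. ∎
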